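\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{\mathbb F_q}
\def\FQ{\mathbb F_Q}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\bZ{\mathbb Z}
\def\v{\mathbf v}
\def\X{\mathbf X}
\def\Y{\mathbf Y}
\def\PG{{\rm PG}}
\def\GL{{\rm GL}}
\def\Tr{{\rm Tr}}
\def\diag{{\rm diag}}
\def\rank{{\rm rk}}

\title{Non-linear maximum rank distance codes invariant under two Singer groups: classification and the binary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $q>2$, Durante and Siciliano obtained non-linear maximum rank distance codes of $m\times m$ matrices with minimum distance $m-1$ as unions of orbits of a product of two Singer groups. We prove the converse. For all $q$ and all $m\ge3$, every maximum rank distance code with this distance and this symmetry is equivalent to one of their codes, once the Frobenius map is replaced by an arbitrary generator of the Galois group. We also determine the equivalence classes. For $q=2$ we show that one Singer group, or one field contained in the code, already forces a generalized Gabidulin code. Minimum distance $2$ behaves differently: for every composite $m$ we construct non-additive codes over every finite field, $\mathbb F_2$ included, and for even $m$ their number is doubly exponential in $m$.
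\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. The space $M_{m,m'}(\Fq)$ of $m\times m'$ matrices over $\Fq$, $m\le m'$, is a metric space for the distance $\rank(A-B)$. Following \cite{ds}, a subset $\cX$ with minimum distance $s+1$ is called an $(m,m',q;s)$-{\em rank distance code}. Delsarte \cite{del} proved that
\[
|\cX|\le q^{m'(m-s)},
\]
and a code meeting this bound is an $(m,m',q;s)$-{\em maximum rank distance code} ({\em MRD code}). We call a code {\em non-additive} if it is not a translate of an additive group of matrices. Such a code is in particular non-linear.

Linear MRD codes exist for all parameters \cite{del,gab,kg}, the basic examples being the {\em generalized Gabidulin codes}. They are used, for instance, in network coding \cite{kk}. The $(m,m,q;m-1)$-MRD codes are the spread sets of finite geometry, and many of them are non-additive \cite{and}.

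Non-additive square MRD codes of smaller distance are much scarcer. Cossidente, Marino and Pavese \cite{cmp} found the first ones, for $m=3$. Durante and Siciliano \cite{ds} extended these to $(m,m,q;m-2)$-MRD codes for all $m\ge3$ and $q>2$. Their construction was carried over to rectangular matrices by Donati and Durante \cite{dd}, to every minimum distance by Durante, Grimaldi and Longobardi \cite{dgl}, and to the sum-rank metric by Bartoli, Grimaldi and Longobardi \cite{bgl}. Otal and \"Ozbudak \cite{oo} gave a second family for every minimum distance. The square codes of \cite{cmp,ds,dgl,oo} are obtained by choosing a subset of $\Fq$, and for $q=2$ they reduce to generalized Gabidulin codes. Shi, Krotov and \"Ozbudak \cite{sko} produce doubly exponentially many MRD codes over any finite field, but their method needs $m'\ge 2m$.

The codes of \cite{ds} are invariant under a Singer group acting on each side. The {\em linear} MRD codes with this symmetry are studied in \cite{cmpz}. In this paper we classify all $(m,m,q;m-2)$-MRD codes with this symmetry, linear or not, and we examine the restriction $q>2$.

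Put $K=\mathbb F_{q^m}$, where $m\ge3$ throughout, and let $\Tr$ and $N$ be the trace and the norm of $K$ over $\Fq$. We identify $M_{m,m}(\Fq)$ with the space $\Omega$ of $\Fq$-linear maps of $K$, or of the associated bilinear forms $\Tr(xf(x'))$. Transposition becomes the adjoint $f\mapsto f^\top$. Two codes are {\em equivalent} if one is the image of the other under a map
\begin{equation}\label{eq_equiv}
f\mapsto g\circ f\circ h^{-1}+f_0\qquad\mbox{or}\qquad f\mapsto g\circ f^\top\circ h^{-1}+f_0,
\end{equation}
where $f_0\in\Omega$ and $g,h$ are $\Fq$-semilinear bijections of $K$ with the same companion automorphism.

The maps $x\mapsto\lambda x$, $\lambda\in K^*$, form a group $S$, and the {\em Singer groups} are its conjugates in $\GL(m,q)$. The group $S\times S$ acts on $\Omega$ by $f(x)\mapsto\lambda f(\mu x)$. Any code invariant under a Singer group on the left and one on the right is equivalent to an $(S\times S)$-invariant code.

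The sections are arranged as follows. Section \ref{sec_2} recalls the codes of \cite{ds}, in the form $\cF_{\sigma,I}$ that they take in \cite{dgl}. Here $\sigma$ is a generator of $\Gamma={\rm Gal}(K/\Fq)$ and $I\subseteq\Fq\setminus\{0,1\}$.

Section \ref{sec_3} contains the main result. For all $q$ and $m\ge 3$, the $(S\times S)$-invariant $(m,m,q;m-2)$-MRD codes are exactly the codes $\cF_{\sigma,I}$ composed with an element of $\Gamma$ (Theorem \ref{th_main}). So the family of \cite{ds,dgl} is complete, and the condition $q>2$ is necessary for a non-linear code of this kind. Theorem \ref{th_equiv} lists the equivalence classes.

In Section \ref{sec_4} we take $q=2$ and weaken the hypothesis. A binary $(m,m,2;m-2)$-MRD code that admits a single Singer group, or that merely contains a copy of $K$, is equivalent to a generalized Gabidulin code (Theorem \ref{th_binary}). We have not been able to remove the hypothesis altogether; see Remark \ref{rem_open}.

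In Section \ref{sec_5} we show that for minimum distance $2$ the restriction $q>2$ can be dropped whenever $m$ is composite. For fixed $q$ and even $m$ we get at least $2^{q^{m/2}-O(m^2)}$ inequivalent non-additive codes (Theorem \ref{th_two}). To our knowledge these are the first non-additive binary square MRD codes that are not spread sets, and the first doubly exponential family of square MRD codes that are not spread sets.

\section{The known non-linear MRD codes in the cyclic model}\label{sec_2}

Fix a generator $\sigma$ of $\Gamma$, and take indices in $\bZ_m$. Each $f\in\Omega$ has a unique expression $f(x)=\sum_i a_ix^{\sigma^i}$ with $a_i\in K$. The {\em support} of $f$ is $\{i:a_i\ne0\}$, and $f$ is a {\em monomial} if its support has one element. The {\em Dickson matrix} of $f$ is
\[
D_f=(d_{ij}),\qquad d_{ij}=a_{j-i}^{\sigma^i}.
\]
The column vectors $\v(x)=(x^{\sigma^i})_{i\in\bZ_m}$, $x\in K$, form the cyclic model of $K$. They span $K^m$, and $D_f\v(x)=\v(f(x))$. Hence $D_{f\circ g}=D_fD_g$, $\rank(D_f)=\rank(f)$ and $\det D_f=\det f\in\Fq$; see \cite{wl}.

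\begin{lemma}\label{lem_eval}
Let $\cX$ be an $(m,m,q;m-2)$-MRD code and let $y,z\in K$ be independent over $\Fq$. Then $f\mapsto(f(y),f(z))$ is a bijection $\cX\to K^2$. If $\lambda\cX=\cX$ for all $\lambda\in K^*$, then $0\in\cX$.
\end{lemma}
\begin{proof}
The kernel of a difference of distinct codewords has dimension at most $1$. So the map is injective, and $|\cX|=q^{2m}$. If $f$ is mapped to $(0,0)$, then so is every $\lambda f$, which gives the last assertion.
\end{proof}

The next lemma is a special case of a result of Gow and Quinlan \cite{gq}.

\begin{lemma}\label{lem_norm}
If $g(x)=c_{-1}x^{\sigma^{-1}}+c_0x+c_1x^\sigma$ is nonzero and $\dim\ker g\ge2$, then $N(c_{-1})=N(c_1)\ne0$.
\end{lemma}
\begin{proof}
Take independent $y,z\in\ker g$. Then $\Delta=yz^\sigma-y^\sigma z\neq0$, and $0=zg(y)-yg(z)=c_{-1}\Delta^{\sigma^{-1}}-c_1\Delta$. So the two norms are equal. If they were zero, $g(x)=c_0x$ would be invertible.
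\end{proof}

Let $\cG_\sigma=\{\alpha x+\beta x^\sigma:\alpha,\beta\in K\}$ be the generalized Gabidulin code. Put $A_1=K^*x$ and $A_2=K^*x^\sigma$, and for $a\in\Fq^*$ put
\begin{align*}
J_a&=\{\alpha x-\beta x^{\sigma}:\ \alpha,\beta\in K^*,\ N(\beta)=aN(\alpha)\},\\
\pi_a&=\{g^{-1}:\ g(x)=\alpha x-\beta x^{\sigma^{-1}},\ \alpha,\beta\in K^*,\ N(\beta)=aN(\alpha)\}\qquad(a\ne1).
\end{align*}
By Hilbert's Theorem 90, each of these two sets is a single $(S\times S)$-orbit, of size $(q^m-1)^2/(q-1)$. With $\rho=\sigma^{-1}$ and $N(\beta)\neq1$, the inverse of $x-\beta x^{\rho}$ is
\[
\frac1{1-N(\beta)}\left(x+\beta x^{\rho}+\beta^{1+\rho}x^{\rho^2}+\dots+\beta^{1+\rho+\dots+\rho^{m-2}}x^{\rho^{m-1}}\right).
\]
So the elements of $\pi_a$ have support $\bZ_m$, and none of them lies in $\cG_\sigma$. For $I\subseteq\Fq\setminus\{0,1\}$ define
\[
\cF_{\sigma,I}=\{0\}\cup A_1\cup A_2\cup\bigcup_{a\in I}\pi_a\cup\bigcup_{b\in\Fq^*\setminus I}J_b .
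\]
When $\rho$ is the map $x\mapsto x^q$, this is the code $\cF_{m,q;I}$ of \cite{ds}. We include a short proof of its known properties.

\begin{proposition}[\cite{ds,dgl}]\label{prop_known}
The set $\cF_{\sigma,I}$ is an $(S\times S)$-invariant $(m,m,q;m-2)$-MRD code. It equals $\cG_\sigma$ if $I=\emptyset$, and it is non-additive otherwise.
\end{proposition}
\begin{proof}
The size is $1+2(q^m-1)+(q^m-1)^2=q^{2m}$. Two codewords in $\cG_\sigma$ are at distance at least $m-1$ by Lemma \ref{lem_norm}. The same holds for two codewords $g^{-1},h^{-1}$ in $\bigcup_{a\in I}\pi_a$, because $g^{-1}-h^{-1}=g^{-1}\circ(h-g)\circ h^{-1}$.

Now let $f(x)=\gamma x-\delta x^\sigma$ be a codeword, and let $g^{-1}\in\pi_a$, $a\in I$, with $g(x)=\alpha x-\beta x^{\sigma^{-1}}$. The nonzero map $g\circ f-x$ has the same kernel as $f-g^{-1}$. It has the form in Lemma \ref{lem_norm}, with $c_{-1}=-\beta\gamma^{\sigma^{-1}}$ and $c_1=-\alpha\delta$. A kernel of dimension at least $2$ would give $N(\delta)=aN(\gamma)\ne0$, that is, $f\in J_a$. This is excluded since $a\in I$.

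Finally, the code contains $0$, $A_1$ and $A_2$. If it is a translate of an additive group, it therefore contains $\cG_\sigma$, and so $I=\emptyset$.
\end{proof}

\section{The classification of the Singer-invariant MRD codes}\label{sec_3}

We attach a polynomial to each orbit of the code, compute the product of these polynomials, and recover the orbits by unique factorization. Passing from the values of a Dickson determinant to its coefficients is an idea of Payne \cite{pay}. See \cite{pepe} for its use in the study of linear sets.

\begin{lemma}\label{lem_orbits}
Let $\cX$ be an $(S\times S)$-invariant $(m,m,q;m-2)$-MRD code. Then $\cX\setminus\{0\}$ consists of two orbits of monomials and $q-1$ other orbits.
\end{lemma}
\begin{proof}
Write $[f]=K^*f$ and $\cE=\{[f]:f\in\cX\setminus\{0\}\}$. By Lemma \ref{lem_eval}, $|\cE|=q^m+1$, and for each $\lambda\in K\setminus\Fq$ the map
\begin{equation}\label{eq_bij}
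\cE\to\PG(1,q^m),\qquad [f]\mapsto(f(1):f(\lambda))
\end{equation}
is a bijection. The group $K^*/\Fq^*$, of order $\theta=(q^m-1)/(q-1)$, acts on $\cE$ by $[f]\mapsto[f_z]$, where $f_z(x)=f(zx)$.

Suppose $f_\lambda=\mu f$ for some $\lambda\notin\Fq$. Then $f_z(\lambda)=\mu f_z(1)$ for all $z\in K^*$. Since (\ref{eq_bij}) is injective, all the points $[f_z]$ coincide, and comparing coefficients shows that $f$ is a monomial. Thus monomials give fixed points, and every other orbit on $\cE$ has length $\theta$. There are at most $m<\theta$ fixed points, and $|\cE|=2+(q-1)\theta$. So there are exactly two.
\end{proof}

Let $x^\rho$ and $x^{\rho'}$ represent the two monomial orbits. The code $\cX\circ\rho^{-1}$ is again invariant and MRD, and it contains $x$ and $x^\sigma$, where $\sigma=\rho'\rho^{-1}$. The kernel of $x-x^\sigma$ has dimension at most $1$, so $\sigma$ generates $\Gamma$. We use this $\sigma$ to form Dickson matrices.

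Let $\X=(X_i)$ and $\Y=(Y_i)$, $i\in\bZ_m$, be indeterminates. For $f\in\Omega$ put
\[
P_f(\X,\Y)=\det\big(\diag(\Y)D_f-D_f\diag(\X)\big)=\det\big((Y_i-X_j)d_{ij}\big).
\]
This polynomial is homogeneous of degree $m$, or zero, and has degree at most $1$ in each variable. Its coefficient of $Y_0Y_1\cdots Y_{m-1}$ is $\det f$. Moreover $P_f(\v(\lambda),\v(\mu))$ is the determinant of $x\mapsto\mu f(x)-f(\lambda x)$, and so lies in $\Fq$. We also put
\[
U=\prod_i(Y_i-X_i),\qquad W=\prod_i(Y_i-X_{i+1}).
\]
At $(\v(\lambda),\v(\mu))$ these take the values $N(\mu-\lambda)$ and $N(\mu-\lambda^\sigma)$.

Call a polynomial {\em reduced} if it has degree at most $q-1$ in each variable. Substituting $\Y=\v(\mu)$ turns the reduced monomials in $\Y$ into the functions $\mu^e$, $0\le e\le q^m-1$, each occurring once. These functions are linearly independent. Hence a reduced polynomial in $\Y$ is determined by its values at the points $\v(\mu)$, and a reduced polynomial in $\X,\Y$ by its values at the points $(\v(\lambda),\v(\mu))$.

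\begin{proposition}\label{prop_product}
Let $\cX$ be an $(S\times S)$-invariant $(m,m,q;m-2)$-MRD code containing $x$ and $x^\sigma$. Let $f_1,\dots,f_{q-1}$ represent its orbits of non-monomial nonzero elements. Then, for some $c\in\Fq^*$,
\[
P_{f_1}\cdots P_{f_{q-1}}=c\,(W^{q-1}-U^{q-1}).
\]
\end{proposition}
\begin{proof}
Let $P$ be the product on the left. It is reduced, and homogeneous of degree $m(q-1)$ if it is nonzero. By Lemma \ref{lem_eval} some nonzero codeword vanishes at $1$. It is not a monomial, so some $f_k$ is singular. Therefore the coefficient of $\prod_iY_i^{q-1}$ in $P$ is zero.

For $\lambda\in K$, let $P_\lambda$, $U_\lambda$, $W_\lambda$ be the polynomials in $\Y$ obtained by setting $\X=\v(\lambda)$. If $\lambda\in\Fq$, then $P_f(\v(\lambda),\Y)=U_\lambda\det f$ for every $f$. In this case $P_\lambda=0$ and $U_\lambda=W_\lambda$.

Let $\lambda\notin\Fq$. We have $P_\lambda(\v(\mu))=0$ if and only if $f_k(\lambda z)=\mu f_k(z)$ for some $k$ and some $z\ne0$. This says that $(1:\mu)$ is the image under (\ref{eq_bij}) of a non-monomial point of $\cE$. The two monomial points have images $(1:\lambda)$ and $(1:\lambda^\sigma)$. So $P_\lambda(\v(\mu))\neq0$ exactly when $\mu\in\{\lambda,\lambda^\sigma\}$. Comparing values of reduced polynomials, we get
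\[
P_\lambda=c_0(1-U_\lambda^{q-1})+c_1(1-W_\lambda^{q-1})
\]
with $c_0,c_1\in\Fq^*$. The coefficient of $\prod_iY_i^{q-1}$ gives $c_0+c_1=0$. Thus
\begin{equation}\label{eq_lambda}
P_\lambda=c(\lambda)\,(W_\lambda^{q-1}-U_\lambda^{q-1}),\qquad c(\lambda)\in\Fq^*.
\end{equation}

It remains to show that $c(\lambda)$ is constant. By homogeneity, the coefficient of $Y_0^{q-2}\prod_{i\ne0}Y_i^{q-1}$ in $P$ is a linear form in $\X$. Its value at $\v(\lambda)$ is $L(\lambda)$ for some $L\in\Omega$. The map $L$ vanishes on $\Fq$, and (\ref{eq_lambda}) gives $L(\lambda)=c(\lambda)(\lambda^\sigma-\lambda)$ for $\lambda\notin\Fq$. So $\lambda^\sigma-\lambda\mapsto L(\lambda)$ is a well-defined $\Fq$-linear map of the space $\{\lambda^\sigma-\lambda:\lambda\in K\}$, and every nonzero vector is an eigenvector for it. Such a map is a scalar $c$. The two sides of the asserted identity are reduced and now agree at all points $(\v(\lambda),\v(\mu))$, so they are equal.
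\end{proof}

\begin{lemma}\label{lem_irred}
For every $a\in\Fq^*$, the polynomial $U-aW$ is irreducible over $K$.
\end{lemma}
\begin{proof}
Write $U=(Y_0-X_0)U'$ and $W=(Y_0-X_1)W'$, so that
\[
U-aW=Y_0(U'-aW')-(X_0U'-aX_1W').
\]
If this is reducible, it has an irreducible factor $R$ not involving $Y_0$. Then $R$ divides both brackets, and hence both $(X_0-X_1)U'$ and $(X_0-X_1)W'$. As $U'$ and $W'$ are coprime, $R$ is a multiple of $X_0-X_1$. So $U'=aW'$ after setting $X_0=X_1$. This is false: the factors involving $Y_1$ are $Y_1-X_1$ and $Y_1-X_2$, and $X_2$ is a third variable because $m\ge3$.
\end{proof}

\begin{proposition}\label{prop_det}
Let $f\in\Omega$ have rank at least $m-1$, and suppose $P_f=c(U-aW)$ with $c\in K^*$ and $a\in\Fq^*$. Then either $f\in J_a$, or $a\ne1$ and $f\in\pi_a$.
\end{proposition}
\begin{proof}
The coefficient of $Y_0\cdots Y_{m-1}$ gives $\det f=c(1-a)$. We first show that
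\begin{equation}\label{eq_shape}
f(x)=\alpha x-\beta x^\sigma\qquad\mbox{or}\qquad f^{-1}(x)=\alpha x-\beta x^{\sigma^{-1}}
\end{equation}
for some $\alpha,\beta\in K$.

Suppose $a=1$, so that $f$ has rank $m-1$. Choose nonzero $z,w\in K$ with $f(z)=0$ and $\Tr(wf(x))=0$ for all $x$. The right and left kernels of $D_f$ are spanned by $\v(z)$ and $\v(w)^\top$. Hence the adjugate of $D_f$ is a nonzero multiple of $\v(z)\v(w)^\top$, and every cofactor $c_{ij}$ of $D_f$ is nonzero. The coefficient of $X_j\prod_{l\ne i}Y_l$ in $P_f$ is $-d_{ij}c_{ij}$. In $U-W$ this coefficient is zero unless $j\in\{i,i+1\}$. So $f$ has the first form in (\ref{eq_shape}).

Suppose $a\ne1$. Put $E=D_f^{-1}=(e_{ij})$ and $T=D_f\,\diag(\X)E$. Then
\[
T_{ij}=\sum_k d_{ik}e_{kj}X_k,\qquad \det(\diag(\Y)-T)=\frac{U-aW}{1-a}.
\]
The second equation determines the principal minors of $T$. For $i\ne j$, those of orders $1$ and $2$ are
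\[
T_{ii}=\frac{X_i-aX_{i+1}}{1-a},\qquad T_{ii}T_{jj}-T_{ij}T_{ji}=\frac{X_iX_j-aX_{i+1}X_{j+1}}{1-a}.
\]
It follows that
\begin{equation}\label{eq_T}
T_{ij}T_{ji}=\frac{a}{(1-a)^2}\,(X_i-X_{i+1})(X_j-X_{j+1}).
\end{equation}
Let $R_i=\{k:d_{ik}\ne0\}$, $C_j=\{k:e_{kj}\ne0\}$ and $\Delta_i=\{i,i+1\}$. The sets $\Delta_i$ are pairwise distinct, since $m\ge3$. The variables occurring in the linear form $T_{ij}$ are those with index in $R_i\cap C_j$. By (\ref{eq_T}), each pair $\{i,j\}$ is therefore of exactly one of two types:
\begin{itemize}
\item[(a)] $R_i\cap C_j=\Delta_i$ and $R_j\cap C_i=\Delta_j$;
\item[(b)] $R_i\cap C_j=\Delta_j$ and $R_j\cap C_i=\Delta_i$.
\end{itemize}
If $\{i,j\}$ had type (a) and $\{i,l\}$ had type (b), then $\Delta_i$ would lie in both $C_j$ and $R_l$. This is impossible, because $R_l\cap C_j$ is $\Delta_l$ or $\Delta_j$. Hence all pairs have the same type.

If the type is (a), then $C_j\supseteq\bigcup_{i\ne j}\Delta_i=\bZ_m$ for all $j$. So $R_i=\Delta_i$ for all $i$, and $f$ has the first form in (\ref{eq_shape}). If the type is (b), we find in the same way that $R_i=\bZ_m$ and $C_j=\Delta_j$, which gives the second form.

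In the first case of (\ref{eq_shape}), only the identity and one $m$-cycle contribute to the determinant, and $P_f=N(\alpha)U-N(\beta)W$. In the second case, multiplying the matrix that defines $P_f$ by $E$ on both sides gives
\[
(\det f)^{-2}P_f=\det\big(E\,\diag(\Y)-\diag(\X)E\big)=N(\alpha)U-N(\beta)W.
\]
In both cases $N(\beta)=aN(\alpha)\ne0$, as required.
\end{proof}

We can now prove the main theorem. Here $\varphi$ is Euler's function.

\begin{theorem}\label{th_main}
Let $q$ be any prime power and let $m\ge3$. A subset of $\Omega$ is an $(S\times S)$-invariant $(m,m,q;m-2)$-MRD code if and only if it equals $\cF_{\sigma,I}\circ\rho$ for some $\rho\in\Gamma$, some generator $\sigma$ of $\Gamma$ and some $I\subseteq\Fq\setminus\{0,1\}$. There are exactly $m\varphi(m)2^{q-3}$ such codes. A non-linear one exists if and only if $q>2$.
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition \ref{prop_known}. Conversely, let $\cX$ be such a code, and let $x^\rho$ represent one of its two monomial orbits. As noted after Lemma \ref{lem_orbits}, $\cX\circ\rho^{-1}$ contains $x$ and $x^\sigma$ for a generator $\sigma$ of $\Gamma$. Proposition \ref{prop_product} applied to this code gives
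\[
P_{f_1}\cdots P_{f_{q-1}}=-c\prod_{a\in\Fq^*}(U-aW).
\]
Each $P_{f_k}$ has degree $m$. The factors on the right have degree $m$, are pairwise non-proportional, and are irreducible by Lemma \ref{lem_irred}. So for each $a\in\Fq^*$ exactly one $P_{f_k}$ is a scalar multiple of $U-aW$. By Proposition \ref{prop_det}, the orbit of this $f_k$ is $J_a$ or $\pi_a$, and it is $J_1$ when $a=1$. Hence $\cX\circ\rho^{-1}=\cF_{\sigma,I}$, where $I$ is the set of those $a$ for which $\pi_a$ occurs.

There are $m\varphi(m)2^{q-2}$ triples $(\rho,\sigma,I)$. A given code allows exactly two choices of $\rho$, and each choice determines $\sigma$ and $I$. This gives the count. The last assertion follows from Proposition \ref{prop_known}.
\end{proof}

For an integer $t$ write $I^t=\{a^t:a\in I\}$.

\begin{theorem}\label{th_equiv}
The codes $\cF_{\sigma,I}$ and $\cF_{\sigma',I'}$ are equivalent if and only if $\sigma'\in\{\sigma,\sigma^{-1}\}$ and $I'\in\{I^{p^j},I^{-p^j}\}$ for some $j\ge0$. Consequently the codes of Theorem \ref{th_main} form exactly $\frac12\varphi(m)\,\omega(q)$ equivalence classes, where $\omega(q)$ is the number of orbits of the group generated by $a\mapsto a^p$ and $a\mapsto a^{-1}$ on the subsets of $\Fq\setminus\{0,1\}$.
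\end{theorem}
\begin{proof}
The adjoint of $\alpha x-\beta x^\sigma$ is $\alpha x-\beta^{\sigma^{-1}}x^{\sigma^{-1}}$, and taking adjoints commutes with inversion. From the definitions we obtain, for every automorphism $\tau$ of $K$,
\begin{equation}\label{eq_moves}
\cF_{\sigma,I}^\top=\cF_{\sigma^{-1},I},\qquad
\cF_{\sigma,I}\circ\sigma^{-1}=\cF_{\sigma^{-1},I^{-1}},\qquad
\tau\circ\cF_{\sigma,I}\circ\tau^{-1}=\cF_{\sigma,\tau(I)}.
\end{equation}
This proves sufficiency.

For necessity, put $\cF=\cF_{\sigma,I}$ and $\cF'=\cF_{\sigma',I'}$. By (\ref{eq_moves}) we may assume $\cF'=g\circ\cF\circ h^{-1}+f_0$. We claim that $\cF'+f_0=\cF'$, so that $f_0$ can be omitted. For $q=2$ this holds because $\cF'$ is additive and contains $f_0$. For $q>2$, take $c\in\Fq\setminus\{0,1\}$. Both $\cF'$ and $\cF'-f_0$ are invariant under $\Fq^*$, so $\cF'=c(\cF'-f_0)+f_0=\cF'+(1-c)f_0$. Dividing by $1-c$ proves the claim.

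Next let $u\in\GL(m,q)$ satisfy $u\circ\cF=\cF$. Then $u$, $u^{-1}$ and $u\circ\sigma$ all lie in $\cF$. The support of a nonzero element of $\cF$ is $\{0\}$, $\{1\}$, $\{0,1\}$ or $\bZ_m$. Composition with $\sigma$ shifts supports by $1$, so $u$ has support $\{0\}$ or $\bZ_m$. In the latter case $u$ lies in some $\pi_a$, and $u^{-1}$ has support $\{-1,0\}$, which is impossible. So the left stabilizer of $\cF$ is $S$. By taking adjoints, so is the right stabilizer, and the same holds for $\cF'$.

Therefore $g$ and $h$ normalize $S$, and so induce automorphisms of the field $S\cup\{0\}$. That is, $g(x)=\lambda x^{\tau}$ and $h(x)=\mu x^{\tau'}$, where $\tau,\tau'$ are automorphisms of $K$ that agree on $\Fq$. Then $\cF'=\cF_{\sigma,\tau(I)}\circ\rho$ with $\rho=\tau\tau'^{-1}\in\Gamma$. Since $x\in\cF'$, we have $\rho=1$ or $\rho=\sigma^{-1}$, and (\ref{eq_moves}) completes the proof.
\end{proof}

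\begin{remark}\label{rem_geom}
{\rm The points $[f]$ with $\rank(f)=1$ form a subgeometry $\Sigma\cong\PG(m-1,q)$ of $\PG(m-1,q^m)$. The $(m,m,q;m-2)$-MRD codes invariant under $S$ on the left correspond to the {\em maximum exterior sets} of \cite{cmp,dgl}. These are the sets of $q^m+1$ points none of whose secants meets a subspace spanned by $m-2$ points of $\Sigma$. The right action of $S$ induces a Singer group of $\Sigma$. Thus Theorem \ref{th_main} determines all maximum exterior sets admitting such a group. Each is a line, or arises from a line by replacing some of the linear sets $[J_a]$ by the subgeometries $[\pi_a]$. For $q>2$ the second Singer group cannot be dispensed with, as the twisted Gabidulin codes of \cite{she1} show.}
\end{remark}

\section{The binary MRD codes of minimum distance $m-1$}\label{sec_4}

In this section $q=2$, $n=2^m$, and $\cX$ is an arbitrary $(m,m,2;m-2)$-MRD code. We use two classical theorems.
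\begin{itemize}
\item (Shrikhande \cite{shr}; see also \cite{bru}.) A net of order $n>4$ with $n-1$ parallel classes can be extended to an affine plane of order $n$ by adding two parallel classes.
\item (Payne \cite{pay}.) If $g$ is an additive permutation of $\mathbb F_{2^m}$ and $x\mapsto g(x)/x$ permutes the nonzero elements, then $g(x)=\beta x^{2^j}$ with $\beta\ne0$ and $\gcd(j,m)=1$.
\end{itemize}

Sheekey \cite{she2} proved that an additive code with these parameters is the sum of two semifield spread sets. The following is the analogue without additivity.

\begin{proposition}\label{prop_array}
The codewords of $\cX$ can be arranged in an $n\times n$ array so that two distinct codewords have an invertible difference if and only if they lie in a common row or column.
\end{proposition}
\begin{proof}
For each $z\in K^*$, the sets $\{f\in\cX:f(z)=y\}$, $y\in K$, partition $\cX$. Distinct elements of $K^*$ are independent over $\mathbb F_2$. By Lemma \ref{lem_eval}, these $n-1$ partitions are the parallel classes of a net of order $n\ge8$. Two codewords are collinear in the net exactly when their difference is singular. The two parallel classes given by Shrikhande's theorem are the rows and the columns.
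\end{proof}

\begin{lemma}\label{lem_rows}
Suppose that $R_0=\{\alpha x:\alpha\in K\}$ is a row of the array. Then every other row is $R_0+\beta x^{2^j}$ for some $\beta\ne0$ and some $j$ coprime to $m$, and $\beta x^{2^j}$ lies in the column of $0$.
\end{lemma}
\begin{proof}
Let $R\neq R_0$ be a row, and let $f_\alpha$ be its element in the column of $\alpha x$. The map $g=f_\alpha-\alpha x$ is invertible, while $g-\gamma x$ is singular for every $\gamma\ne0$. So $g(x)/x$ takes every nonzero value. By Payne's theorem,
\[
f_\alpha(x)=\alpha x+\beta(\alpha)x^{2^{j(\alpha)}},\qquad \beta(\alpha)\ne0,\quad 1\le j(\alpha)<m,\quad \gcd(j(\alpha),m)=1.
\]
Let $K_j=\{\alpha:j(\alpha)=j\}$. If $\gcd(j,m)=1$ and $\gamma\delta\ne0$, then $\gamma x+\delta x^{2^j}$ is singular. Differences within $R$ are invertible, so $\beta(\alpha)$ takes a constant value $\beta_j$ on each non-empty $K_j$. We must show that only one $K_j$ is non-empty. The sums over $j$ below run over the non-empty sets $K_j$.

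Let $\psi(y)=(-1)^{\Tr(y)}$. Fix $\xi\in K^*$ and put $n_j=\sum_{\alpha\in K_j}\psi(\xi\alpha)$, so that $\sum_jn_j=0$. For every $z\ne0$ the map $\alpha\mapsto f_\alpha(z)/z$ permutes $K$. Hence
\[
\sum_jn_j\,\psi(\xi\beta_jz^{2^j-1})=0.
\]
Write $\psi(\xi\beta_jz^{2^j-1})=1-2t_j(z)$ with $t_j(z)\in\{0,1\}$. Then $\sum_jn_jt_j(z)=0$ for all $z\neq0$.

Suppose the integers $n_j$ are not all zero. Dividing by their greatest common divisor and reducing modulo $2$, we find a non-empty set $H$ of indices such that
\[
\sum_{j\in H}\Tr(\xi\beta_jz^{2^j-1})=0\qquad\mbox{for all }z\in K^*.
\]
Modulo $2^m-1$, the exponent $2^i(2^j-1)$ has a binary expansion consisting of one cyclic block of $j$ ones, starting at position $i$. These exponents are distinct for $0\le i<m$ and $1\le j<m$. So the left side is given by a nonzero polynomial of degree less than $2^m-1$, and it cannot vanish on $K^*$.

Thus $n_j=0$ for all $j$ and all $\xi\ne0$. By Fourier inversion, each non-empty $K_j$ equals $K$.
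\end{proof}

\begin{theorem}\label{th_binary}
For an $(m,m,2;m-2)$-MRD code $\cX$, $m\ge3$, the following are equivalent:
\begin{itemize}
\item[i)] a translate of $\cX$ is invariant under a Singer group acting on one side;
\item[ii)] $\cX$ contains a subset equivalent to $\{\alpha x:\alpha\in K\}$;
\item[iii)] $\cX$ is equivalent to a generalized Gabidulin code $\cG_\sigma$.
\end{itemize}
In particular, for $q=2$ every maximum exterior set as in Remark \ref{rem_geom} is a line.
\end{theorem}
\begin{proof}
Clearly iii) implies i). Assume i). Up to equivalence, $\cX$ is invariant under $S$ on the left, so $0\in\cX$ by Lemma \ref{lem_eval}. Any other codeword $f$ in the row of $0$ is invertible, and $Kf\subseteq\cX$. This gives ii).

Assume ii). Up to equivalence, $\cX$ contains $R_0=\{\alpha x:\alpha\in K\}$. The $n$ elements of $R_0$ have pairwise invertible differences, so they form a row or a column of the array, say a row. By Lemma \ref{lem_rows}, any two other rows are $R_0+\beta x^{2^j}$ and $R_0+\beta'x^{2^{j'}}$, with both monomials in the column of $0$. By Proposition \ref{prop_array}, $g(x)=\beta x^{2^j}-\beta'x^{2^{j'}}$ is invertible and $g-\gamma x$ is singular for every $\gamma\neq0$. Payne's theorem shows that $g$ is a monomial, so $j=j'$. Hence $\cX\subseteq\cG_\sigma$ with $\sigma:x\mapsto x^{2^j}$, and the two codes have the same size.

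Finally, a code satisfying iii) and containing $0$ is additive. If it is also invariant under $S$ on the left, it is a $2$-dimensional space over $K$.
\end{proof}

\begin{remark}\label{rem_open}
{\rm It is natural to expect that iii) holds for every $(m,m,2;m-2)$-MRD code. This has been verified by computer for $m=4$ \cite{hhkkw}, and for additive codes with $m\le6$ \cite{she2}. We have no proof in general, and Sheekey's question \cite{she2} whether non-additive examples exist for $m=5,6$ remains open. By Theorem \ref{th_binary}, none of the $2^{m+1}$ rows and columns of a counterexample could be a Desarguesian spread set.}
\end{remark}

\section{Non-linear MRD codes of minimum distance two}\label{sec_5}

For minimum distance $2$, the norm onto $\Fq$ can be replaced by the norm onto any larger proper subfield of $K$. Let $m=er$ with $r\ge2$, let $Q=q^e$, and let $N_Q$ be the norm of $K$ over $\FQ$. We now write $f(x)=\sum_ia_ix^{q^i}$. For $\cS\subseteq K^k$, where $k\in\{2,3\}$ and $k\le r$, put
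\[
\cX(\cS)=\{f\in\Omega:(a_0,a_e,\dots,a_{(k-1)e})\in\cS\}.
\]

\begin{lemma}\label{lem_lift}
Suppose that $|\cS|=q^{m(k-1)}$. Suppose also that no difference of two elements of $\cS$ equals $u(1,w)$ (if $k=2$) or $u(1,w,w^{Q+1})$ (if $k=3$), with $u\ne0$ and $N_Q(w)=1$. Then $\cX(\cS)$ is an $(m,m,q;1)$-MRD code.
\end{lemma}
\begin{proof}
The code has $q^{m(k-1)}q^{m(m-k)}=q^{m(m-1)}$ elements. A map of rank $1$ has the form $y\,\Tr(zx)$ with $yz\neq0$. Its coefficients $(a_0,a_e,a_{2e})$ are $yz(1,w,w^{Q+1})$, where $w=z^{Q-1}$ and $N_Q(w)=1$. So no difference of codewords has rank $1$.
\end{proof}

We use two known configurations. The first is Andr\'e's \cite{and}, and for $e=1$ it leads to codes of \cite{oo}. For $I\subseteq\FQ^*$ put
\[
\cS_I=\{(\alpha,0):N_Q(\alpha)\in I\}\cup\{(0,-\beta):N_Q(\beta)\notin I\}\subseteq K^2.
\]
The second is the one in \cite{cmp,dd}, and for $e=1$ it leads to codes of \cite{dgl}. In $\PG(2,q^m)$ consider the points $B_t=(1,t,t^{Q+1})$ and $L_t=(1,0,-t)$, $t\in K$, and $L_\infty=(0,0,1)$. For $I\subseteq\FQ\setminus\{0,1\}$ put
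\[
\cE_I=\{B_t:N_Q(t)\in I\}\cup\{L_t:N_Q(t)\notin I\}\cup\{L_\infty\}.
\]
Let $\cS'_I\subseteq K^3$ consist of $0$ and all vectors representing points of $\cE_I$.

\begin{lemma}\label{lem_sets}
The sets $\cS_I$ and $\cS'_I$ satisfy the hypotheses of Lemma \ref{lem_lift}.
\end{lemma}
\begin{proof}
The set $\cS_I$ has $q^m$ elements. A difference of two of them either has a zero coordinate, or has two coordinates with distinct norms. So it is not of the form $u(1,w)$ with $u\neq0$ and $N_Q(w)=1$.

The set $\cE_I$ has $q^m+1$ points, so $|\cS'_I|=q^{2m}$. Let $N_Q(w)=1$. Then $B_w\notin\cE_I$, and it suffices to show that projection from $B_w$ onto the line $L_0L_\infty$ is injective on $\cE_I$. This projection fixes the points $L_t$ and $L_\infty$. If $N_Q(t)\in I$, then
\[
tB_w-wB_t=(t-w)(1,0,-t'),\qquad t'=tw(t-w)^{Q-1}.
\]
So $B_t$ is mapped to $L_{t'}$. Here $N_Q(t')=N_Q(t)\in I$, and hence $L_{t'}\notin\cE_I$. Moreover $z=(t-w)^{-1}$ satisfies $t'z^Q=w^2z+w$. If this equation had a second solution $z_1\neq z$, then $t'(z-z_1)^{Q-1}=w^2$. This would give $N_Q(t')=1$, which is not in $I$. So $t'$ determines $t$.
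\end{proof}

\begin{theorem}\label{th_two}
Let $m=er\ge3$ with $r\ge2$, and suppose $Q=q^e>2$.
\begin{itemize}
\item[i)] There are at least $2^{Q-1}-2$ non-additive $(m,m,q;1)$-MRD codes, and they lie in at least $(2^{Q-1}-2)\,q^{-3m^2-1}$ equivalence classes.
\item[ii)] If $r\ge3$, there are at least $2^{Q-2}-1$ non-additive $(m,m,q;1)$-MRD codes that are $(S\times S)$-invariant.
\end{itemize}
In particular, non-additive $(m,m,2;1)$-MRD codes exist for every composite $m$, and $(S\times S)$-invariant ones exist for every composite $m\ge6$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem_lift} and \ref{lem_sets}, the sets $\cX(\cS_I)$, and for $r\ge3$ the sets $\cX(\cS'_I)$, are MRD codes. They contain $0$, and within each family distinct sets $I$ give distinct codes.

i) If $\emptyset\ne I\ne\FQ^*$, then $\cS_I$ contains nonzero vectors $(\alpha,0)$ and $(0,-\beta)$ but not their sum. So $\cX(\cS_I)$ is non-additive. The number of maps (\ref{eq_equiv}) is at most $2(\log_pq)\,q^{3m^2}\le q^{3m^2+1}$, which bounds the size of an equivalence class.

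ii) The map $f(x)\mapsto\lambda f(\mu x)$ sends $(a_0,a_e,a_{2e})$ to $\lambda\mu(a_0,\nu a_e,\nu^{Q+1}a_{2e})$, where $\nu=\mu^{Q-1}$. As $N_Q(\nu)=1$, it preserves $\cS'_I$. If $I\ne\emptyset$, then $\cE_I$ contains three non-collinear points $L_0$, $L_\infty$, $B_t$. The additive group generated by $\cS'_I$ is then $K^3$, so $\cX(\cS'_I)$ is non-additive.

For the last assertion, let $e$ be the least prime divisor of $m$. Then $Q\ge4$, and $r\ge3$ unless $m=4$.
\end{proof}

\begin{remark}
{\rm Fix $q$ and let $m$ run through the multiples of $3$. By Theorem \ref{th_main}, the number of $(S\times S)$-invariant MRD codes of minimum distance $m-1$ is $O(m^2)$. By Theorem \ref{th_two}, the number with minimum distance $2$ is at least $2^{q^{m/3}-2}-1$. For $q=2$ and $m$ prime our construction gives no non-additive code, and we do not know whether one exists for any prime $m\ge5$.}
\end{remark}

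\end{document}
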